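\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{quest}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Where the limit surface of a random Young tableau is continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After scaling, a uniformly random standard Young tableau of a large shape is close to a deterministic surface. Borga, Boutillier, F\'eray and M\'eliot discovered that this surface can be discontinuous, and they decided when this happens for straight shapes with finitely many corners. We give a necessary and sufficient condition for continuity that covers every straight shape. For every skew shape, we show that discontinuities occur only on segments that prolong a horizontal or vertical side of the boundary. For tableaux of arbitrary dimension, we show that the limit surface of a box is continuous. More generally, the limit surface of a finite union of boxes is locally H\"older continuous away from the hyperplanes spanned by its faces.

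The results on skew and higher-dimensional shapes use no exact solvability. They rest on a concavity property shared by all posets and on an estimate that compares the limit surface with its coordinatewise deformations.
\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a finite subset of $\Z^d$, ordered coordinatewise. A \emph{tableau} of shape $P$ is an order-preserving bijection from $P$ to $\{1,\dotsc,|P|\}$. When $d=2$ and $P$ is a Young diagram, or the difference of two Young diagrams, this is a standard Young tableau of \emph{straight} or \emph{skew} shape.

If $P$ is large and the tableau is chosen uniformly at random, its entries follow a deterministic \emph{limit surface}. For straight shapes, this goes back to the work of Biane~\cite{Biane98} on representations of symmetric groups; see Ma\'slanka and \'Sniady~\cite{MS}. Pittel and Romik~\cite{PR} computed the surface for rectangles. Sun~\cite{Sun} and Gordenko~\cite{Gordenko} treated skew shapes by entropy maximization, and Kenyon and Prause~\cite{KP} developed a method for solving variational problems of this kind.

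These results describe the level curves of the surface. They yield the convergence of an individual entry only at points where the surface is continuous, and continuity can fail. Borga, Boutillier, F\'eray and M\'eliot~\cite{BBFM} found that the limit surface of an L-shape is almost always discontinuous, a possibility that had been overlooked in~\cite{Sun}. By an asymptotic analysis of a determinantal point process, they characterized continuity for the dilations of a fixed Young diagram. To our knowledge, the question of where the surface is continuous has remained open for general straight shapes and for skew shapes. We also know of no continuity result in dimension three or higher, where the usual enumerative formulas are missing even for boxes; see \cite[Sec.~12]{CPP}.

In this paper we answer the question completely for straight shapes in the plane. For all planar skew shapes, we show that a discontinuity must be attached to a flat side of the boundary, and we prove the converse for sides that do not end in a right angle. In higher dimensions, we prove continuity for boxes, for unions of boxes away from the hyperplanes of their faces, and for shapes whose boundary is uniformly transversal to the coordinate directions. General shapes in higher dimensions remain open.

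The principle that a degeneracy must propagate along a line to the boundary is familiar from other variational problems with a gradient constraint. Examples are the anti-peeling theorem of Bartnik and Simon~\cite{BS} for spacelike hypersurfaces and the theorem of De~Silva and Savin~\cite{DS} for planar random surfaces. Both concern Lipschitz functions. In our problem the gradient ranges over an unbounded cone, and for $d\ge3$ the integrand is not known explicitly.

\section{Terminology and results}\label{sec:results}
Let $d\ge2$. We order $\R^d$ coordinatewise and put $\one:=(1,\dotsc,1)$. A function $u$ is \emph{increasing} if $x\le x'$ implies $u(x)\le u(x')$. A set $D$ is an \emph{ideal} if $x\le x'\in D$ implies $x\in D$, and a \emph{filter} is the complement of an ideal. We write $|\cdot|$ for both cardinality and Lebesgue measure.

A \emph{shape} is a nonempty bounded open set $\Omega\subset\R^d$ that contains $x'$ whenever $x\le x'\le x''$ and $x,x''\in\Omega$. Its boundary is a null set, since each line parallel to $\one$ meets it at most twice. A sequence of finite sets $P_n\subset\Z^d$ \emph{approximates} $\Omega$ if
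\begin{itemize}
\item the sets $P_n/n$ are uniformly bounded,
\item for each compact $K\subset\Omega$ we have $\Z^d\cap nK\subseteq P_n$ for large $n$, and
\item $N:=|P_n|=(|\Omega|+o(1))n^d$.
\end{itemize}
For instance, we may take $P_n=\Z^d\cap n\Omega$. Let $\ell_n$ be a uniformly random tableau of shape $P_n$.

\begin{theo}\label{th:limit}
For each shape $\Omega$ there is an increasing function $u_\Omega\colon\Omega\to[0,1]$ such that, for any approximating sequence, $\ell_n(\lfloor nx\rfloor)/N\to u_\Omega(x)$ in probability. The convergence is uniform on every compact set of continuity points of $u_\Omega$.
\end{theo}
More precisely, the convergence is asserted only at continuity points. The \emph{limit surface} $u_\Omega$ is determined almost everywhere, and this determines its continuity points. Theorem~\ref{th:limit} is background for us, and in the plane it is essentially contained in the works cited above. We need it in variational form in every dimension, so we include a proof along the standard lines of \cite{CKP,Sheffield}.

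A \emph{polycube} is a shape that is the interior of a finite union of closed axis-parallel boxes. Its \emph{walls} are the hyperplanes spanned by the $(d-1)$-dimensional faces of its boundary. Our first main result is the following.

\begin{theo}\label{th:polycube}
Let $\Omega\subset\R^d$ be a polycube and let $K\subset\Omega$ be a compact set that meets no wall. Then there is a constant $C$ such that
\[
|u_\Omega(x)-u_\Omega(x')|\le C\sqrt r\,\log(1/r)
\]
for all $x,x'\in K$ at distance $r\le1/2$. In particular, the limit surface of a box is continuous in every dimension.
\end{theo}

At the other extreme, call $\Omega$ \emph{slanted} if $\Omega=\Lambda\setminus M$, where $\Lambda$ is open, $M$ is closed, and $\Lambda-\Gamma\subseteq\Lambda$ and $M-\Gamma\subseteq M$ for some open convex cone $\Gamma$ containing $[0,\infty)^d\setminus\{0\}$. An example is a bounded region between two graphs of small Lipschitz constant over the hyperplane orthogonal to $\one$.

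\begin{theo}\label{th:slanted}
The limit surface of a slanted shape is locally H\"older continuous.
\end{theo}

In the plane we can handle all shapes. Let $Y$ be the open set of all $y$ for which the \emph{row} $\{x:(x,y)\in\Omega\}$ is nonempty. This row is an interval $(\mu(y),\lambda(y))$, and both $\mu$ and $\lambda$ are weakly decreasing on $Y$. If one of them jumps at $c\in Y$, then $\partial\Omega$ contains a horizontal segment that continues the row at height $c$. We call this segment a \emph{re-entrant side}, and the endpoint that it shares with the row is its \emph{tip}. Vertical re-entrant sides are defined by exchanging the coordinates. A rectangle has no re-entrant side, and an L-shape has two with a common tip.

Let $\gamma$ be a short boundary arc that starts at the tip $q$ of a horizontal re-entrant side and leads away from the side. We say that the side is \emph{oblique} if
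\[
\int_\gamma\frac{|dx|}{|(x,y)-q|}=\infty.
\]
For a vertical side, we replace $dx$ by $dy$. This condition holds whenever $\gamma$ has a tangent at $q$ that is not perpendicular to the side.

\begin{theo}\label{th:skew}
Let $\Omega$ be any shape in the plane.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $u_\Omega$ is discontinuous at $p\in\Omega$, then $p$ lies on the line through a re-entrant side, and $u_\Omega$ is discontinuous at every point strictly between $p$ and the tip of that side.
\item If a re-entrant side is oblique, then $u_\Omega$ is discontinuous along a segment that prolongs it into $\Omega$.
\end{enumerate}
\end{theo}
Thus a shape without re-entrant sides has a continuous limit surface, however rough its boundary is.

Finally, a \emph{straight shape} is a shape of the form
\[
\Omega=\{(x,y):x,y>0,\ x+y<\omega(x-y)\},
\]
where the \emph{profile} $\omega$ is $1$-Lipschitz and $\omega(s)=|s|$ for large $|s|$. For a boundary point $q=(x,y)$ with $s_q:=x-y$, define
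\[
I_-(q):=\int_{-\infty}^{s_q}\frac{1+\omega'(s)}{2(s-s_q)^2}\,ds,
\qquad
I_+(q):=\int_{s_q}^{\infty}\frac{1-\omega'(s)}{2(s-s_q)^2}\,ds.
\]

\begin{theo}\label{th:straight}
The limit surface of a straight shape is continuous if and only if $I_-\le I_+$ at the tip of every horizontal re-entrant side and $I_+\le I_-$ at the tip of every vertical one.
\end{theo}
Suppose that $\omega'=\pm1$, with local minima $a_0<\dotsb<a_m$ and local maxima $b_1<\dotsb<b_m$. The condition then says that $I_-=I_+$ at each inner corner, that is,
\[
\sum_{i\ne j}\frac1{a_j-a_i}=\sum_i\frac1{a_j-b_i}\qquad\text{for }0<j<m.
\]
This is the criterion of~\cite{BBFM}.

We explain the strategy in Section~\ref{sec:why} and set up the variational problem in Section~\ref{sec:variational}. In Section~\ref{sec:compare} we prove the comparison estimate and deduce Theorems~\ref{th:limit} and~\ref{th:polycube}. Section~\ref{sec:concave} contains the concavity property, with Theorem~\ref{th:slanted} as a first application. Theorem~\ref{th:skew}(a) is proved in Section~\ref{sec:plane}, and Theorems~\ref{th:straight} and~\ref{th:skew}(b) in Section~\ref{sec:straight}. We end with open problems in Section~\ref{sec:open}.

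\section{Why not simply translate the surface?}\label{sec:why}
The limit surface maximizes an entropy $\int\sigma(\nabla u)$, where $\sigma(\xi)$ is within a constant of $\log\min_i\xi_i$. This integral involves only the pointwise gradient, so it does not see a jump, and it grows far too slowly for a Sobolev embedding to apply.

The classical way around this is to compare $u$ with a small translate of itself. By a maximum principle, the two are close everywhere if they are close near the boundary. However, the natural boundary values are not attained on flat faces. For the square, the surface rises from $0$ to $1/2$ along the bottom edge~\cite{PR}, although the lower constraint there is $0$. So we have no a priori information near the boundary.

We will replace the translation by a map that acts on each coordinate separately and preserves every wall. Such a map respects the order and leaves no boundary terms, but it changes the entropy slightly. To pay for this, we also apply a convex function to the \emph{values} of $u$. The gain and the loss are then both roughly proportional to the measure of the set where the two surfaces cross, even when that set is tiny. This is what makes a pointwise estimate possible.

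A curved boundary is not preserved by such maps. There we will use a combinatorial fact instead: an ideal is filled at a rate that decreases with time.

\section{The variational problem}\label{sec:variational}
For $\xi\in[0,\infty)^d$ and $\eta>0$, let $Z_L(\xi,\eta)$ be the volume of the set of increasing maps $T\colon\{1,\dotsc,L\}^d\to\R$ with $|T(y)-\xi\cdot y|\le\eta L$ for all $y$. Define
\[
\sigma(\xi):=\inf_{\eta>0}\limsup_{L\to\infty}L^{-d}\log Z_L(\xi,\eta)\in[-\infty,\infty).
\]

\begin{lemma}\label{lm:sigma}
The function $\sigma$ is increasing, $\sigma(c\xi)=\sigma(\xi)+\log c$ for $c>0$, and
\[
\log\min_i\xi_i\le\sigma(\xi)\le1+\log\min_i\xi_i.
\]
\end{lemma}
\begin{proof}
The first two properties follow by adding an increasing linear function to $T$ and by scaling $T$. The map $y\mapsto\xi\cdot y+U_y$ is increasing for any $U_y\in[0,\min_i\xi_i]$, which gives the lower bound. On a line in direction $i$, the values of $T$ form an increasing sequence in an interval of length at most $(\xi_i+2\eta)L$. Such sequences have volume at most $(e(\xi_i+2\eta))^L$, which gives the upper bound.
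\end{proof}
In particular, multiplying each coordinate of $\xi\in(0,\infty)^d$ by a factor in $[e^{-\eps},e^\eps]$ changes $\sigma(\xi)$ by at most $\eps$. Hence $\sigma$ is continuous on $(0,\infty)^d$.

Let $\U$ be the set of increasing functions $\Omega\to[0,1]$. By Helly's selection theorem, $\U$ is compact in $L^1(\Omega)$. Each $u\in\U$ extends to an increasing function $\R^d\to[0,1]$ and is differentiable almost everywhere~\cite{CC}. We will often use that two functions in $\U$ have the same gradient almost everywhere on the set where they agree. Define
\[
\E(u):=\int_\Omega\sigma(\nabla u)\,dx,\qquad \E^*:=\sup_{\U}\E.
\]
Since $\sigma(\nabla u)\le\partial_1u$, and $\int_\Omega\partial_1u$ is bounded uniformly on $\U$, the number $\E^*$ is finite.

Fix an approximating sequence and a closed cube $B$ that contains $\Omega$ and all the sets $P_n/n$. Fix also an affine function $w_0\colon B\to(0,1)$ with positive partial derivatives. To an increasing map $T\colon P_n\to[0,n]$ we associate the function $u_T(x):=\max\{T(y)/n:y\le nx\}$, where $\max\emptyset=0$. For $\mathcal A\subseteq\U$, let $V_n(\mathcal A)$ be the volume of the set of all such $T$ with $u_T\in\mathcal A$.

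\begin{lemma}\label{lm:lower}
We have $\liminf n^{-d}\log V_n(\U)\ge\E^*$.
\end{lemma}
\begin{proof}
First we prove the bound $\E(w)$ for a smooth function $w\colon B\to(0,1)$ whose partial derivatives are at least some $c>0$. Put $W(y):=nw(y/n)$ and let $\theta>0$ be small. Choose finitely many disjoint closed cubes $Q\subset\Omega$ that cover all of $\Omega$ except for measure $\theta$, and such that $\nabla w$ is within $\ell^1$-distance $\theta^2$ of a constant $\xi_Q$ on each $Q$. For each $Q$, choose $L=L_Q\ge1/\theta$ with
\[
\log Z_L(\xi_Q,\theta^2)\ge(\sigma(\xi_Q)-\theta)L^d.
\]
Pack $nQ$ with translates of $\{1,\dotsc,L\}^d$, placed with period $L+\lceil\theta L\rceil$, and call them \emph{blocks}. For large $n$, only $O(\theta n^d)$ sites of $P_n$ lie outside the blocks.

On each block, choose an increasing map $T$ with $|T-W|\le2\theta^2L$. These choices have volume at least $Z_L(\xi_Q,\theta^2)$. If $y\le y'$ lie in different blocks of the same cube, then $W(y')-W(y)\ge c\theta L\ge4\theta^2L$. If they lie in different cubes, this difference is of order $n$. So $T$ is increasing on the union of the blocks.

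Let $k:=2\theta^2\max_Q L_Q$, and extend $T$ to $P_n$ by letting $T_1(y)$ be the maximum of $W(y)-k$ and the values $T(y')$ at block sites $y'\le y$. Then put
\[
T_2(y):=T_1(y)+\theta(y_1+\dotsb+y_d)+U_y,
\]
where $U_y=0$ on the blocks and $U_y\in[0,\theta]$ is arbitrary elsewhere. The map $T_2$ is increasing and $T_2=W+O(\theta n)$, so it takes values in $[0,n]$. By Fubini's theorem,
\[
\liminf n^{-d}\log V_n(\U)\ge\E(w)-O(\theta\log(1/\theta)),
\]
and we let $\theta\to0$.

Now take any $u\in\U$, extend it to $\R^d$, and let $w:=(1-\theta)\,u*\chi+\theta w_0$ for a mollifier $\chi$. Since $u$ is increasing, $\nabla(u*\chi)\ge(1_\Omega\nabla u)*\chi$, and the right-hand side tends to $\nabla u$ almost everywhere in $\Omega$ as $\chi$ shrinks. Moreover, $\sigma(\nabla w)\ge\sigma(\theta\nabla w_0)$. By Fatou's lemma and Lemma~\ref{lm:sigma}, $\liminf\E(w)\ge\E(u)+|\Omega|\log(1-\theta)$. Again we let $\theta\to0$.
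\end{proof}

\begin{lemma}\label{lm:upper}
If $\E(u)<E$, then $u$ has a neighbourhood $\mathcal A$ in $\U$ with $\limsup n^{-d}\log V_n(\mathcal A)<E$.
\end{lemma}
\begin{proof}
Choose $m$ so that $g:=\max\{\sigma(\nabla u),-m\}$ satisfies $\int_\Omega g<E$, and let $\theta>0$. Consider a Lebesgue point $x$ of $g$ at which $u$ is differentiable. Put $\xi:=\nabla u(x)$ and choose $\eta$ with $\limsup L^{-d}\log Z_L(\xi,\eta)<g(x)+\theta$.

For every sufficiently small cube $Q$ with centre $x$ and side $r$, the mean of $g$ over $Q$ exceeds $g(x)-\theta$, and $u$ is within $\eta r/4$ of its affine approximation on the doubled cube. Any $v\in\U$ that is close enough to $u$ in $L^1$ is then within $\eta r/2$ of this affine function on $Q$. Indeed, each value of $v$ lies between its means over small cubes just below and just above the point.

By Vitali's covering theorem, finitely many disjoint such cubes cover all of $\Omega$ except for measure $\theta$. Let $\mathcal A$ be a neighbourhood of $u$ that works for all of them. If $u_T\in\mathcal A$, then the restriction of $T$ to a block of side $L=\lfloor rn\rfloor$ in $nQ$ lies in a fixed set of volume $Z_L(\xi,\eta)$.

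At most $2\theta n^d$ sites remain. They lie on $O(n^{d-1})$ lines in the first direction, say $k_j$ of them on the $j$th line. Their values range over a set of volume at most $\prod_jn^{k_j}/k_j!$, and by Jensen's inequality this is at most $\exp(O(\theta\log(1/\theta))n^d)$. Altogether, $\limsup n^{-d}\log V_n(\mathcal A)\le\int_\Omega g+o(1)$ as $\theta\to0$.
\end{proof}

\begin{prop}\label{pr:concentration}
The functional $\E$ has a maximizer in $\U$. If $T_n$ is a uniformly random increasing map $P_n\to[0,n]$, then the $L^1$-distance from $u_{T_n}$ to the set of maximizers tends to zero in probability.
\end{prop}
\begin{proof}
Let $\mathcal C\subseteq\U$ be closed and contain no maximizer. Cover it by finitely many neighbourhoods from Lemma~\ref{lm:upper} with $E=\E^*$. By Lemma~\ref{lm:lower}, $V_n(\mathcal C)/V_n(\U)\to0$. In particular, $\mathcal C\ne\U$.
\end{proof}

\section{Comparing maximizers}\label{sec:compare}
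In this section, the constants $C$ depend only on $\Omega$ unless we say otherwise. We begin by showing that the entropy of a maximizer cannot be concentrated on a small set.

\begin{lemma}\label{lm:smallsets}
If $u$ is a maximizer and $S\subseteq\Omega$ has positive measure, then
\[
\int_S|\sigma(\nabla u)|\le C|S|\log\frac{e|\Omega|}{|S|}.
\]
\end{lemma}
\begin{proof}
The positive part of $\sigma(\nabla u)$ is at most $1+\log(1+\partial_1u)$, so its integral obeys the bound by Jensen's inequality. Since the bound increases with $|S|$, we may now assume that $\sigma(\nabla u)<0$ on $S$.

Let $\theta:=|S|/(2|\Omega|)$ and $v:=(1-\theta)u+\theta w_0$. By Lemma~\ref{lm:sigma}, we have $\sigma(\nabla v)\ge\log\theta-C$ on $S$ and $\sigma(\nabla v)\ge\sigma(\nabla u)+\log(1-\theta)$ elsewhere. The inequality $\E(v)\le\E(u)$ therefore gives
\[
-\int_S\sigma(\nabla u)\le|S|(C-\log\theta)+2\theta|\Omega|.\qedhere
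\]
\end{proof}

For $\eps\in[0,1]$, an \emph{$\eps$-deformation} is a diffeomorphism
\[
\Phi(x)=(\phi_1(x_1),\dotsc,\phi_d(x_d))
\]
of $\R^d$ with $\Phi(\Omega)=\Omega$ and $e^{-\eps}\le\phi_i'\le e^\eps$ for all $i$. For $\delta\in(0,1]$, put
\[
\psi(t):=\frac{e^{\delta t}-1}{e^\delta-1}.
\]
This function maps $[0,1]$ onto itself, and $\log\psi'$ is affine with slope $\delta$. On $[0,1]$ we have $|\log\psi'|\le\delta$ and $\psi^{-1}(t)\le t+\delta$.

The next proposition is our main tool. Exchanging two functions on the set where they cross is the usual way of proving a comparison principle. The point here is that the exchange tolerates an inexact symmetry.

\begin{prop}\label{pr:exchange}
Let $u$ and $v$ be maximizers and let $\Phi$ be an $\eps$-deformation. Put $h:=v\circ\Phi-\psi^{-1}(u)$ and $A_s:=\{h>s\}$. Then, for any $s\ge0$ with $|A_s|>0$,
\begin{equation}\label{eq:exchange}
\delta\int_{A_s}(h-s)\le C\eps\,|A_s|\log\frac{e|\Omega|}{|A_s|}.
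\end{equation}
\end{prop}
\begin{proof}
Write $A:=A_s$ and $\tilde v:=v\circ\Phi$. Define $u_1,v_1\in\U$ by
\[
u_1:=\max\{u,\ \psi(\tilde v-s)\},\qquad
v_1\circ\Phi:=\min\{\tilde v,\ \psi^{-1}(u)+s\}.
\]
They differ from $u$ and $v$ precisely on $A$ and $\Phi(A)$, respectively. Let $X:=\sigma(\nabla\tilde v)-\sigma(\nabla u)$, which is integrable. Since $u$ is a maximizer, the scaling property of $\sigma$ gives
\begin{equation}\label{eq:first}
0\ge\E(u_1)-\E(u)=\int_A\bigl(X+\log\psi'(\tilde v-s)\bigr).
\end{equation}

To compute $\E(v_1)-\E(v)$, we change variables by $\Phi$. For an increasing function $f$, the integrand of $\E(f\circ\Phi^{-1})$ becomes
\[
\sigma\bigl((D\Phi)^{-1}\nabla f\bigr)\det D\Phi
=\sigma(\nabla f)+O\bigl(\eps(1+|\sigma(\nabla f)|)\bigr),
\]
because $D\Phi$ is diagonal. Hence
\begin{multline}\label{eq:second}
0\ge\E(v_1)-\E(v)\ge\int_A\bigl(-X-\log\psi'(\psi^{-1}(u))\bigr)\\
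-C\eps\int_A\bigl(1+|\sigma(\nabla u)|+|\sigma(\nabla\tilde v)|\bigr).
\end{multline}
When we add \eqref{eq:first} and \eqref{eq:second}, the terms $X$ cancel and the logarithms combine to $\delta(h-s)$. The error term is bounded by Lemma~\ref{lm:smallsets}, applied to $u$ on $A$ and to $v$ on $\Phi(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Take $\Phi$ to be the identity and $\eps=s=0$. Then \eqref{eq:exchange} shows that $v\le\psi^{-1}(u)\le u+\delta$ almost everywhere. Since $\delta$ is arbitrary and the roles of $u$ and $v$ can be exchanged, the maximizer is unique up to a null set. Call it $u_\Omega$.

By Proposition~\ref{pr:concentration}, $u_{T_n}\to u_\Omega$ in $L^1$ in probability. For increasing functions, $L^1$-convergence implies uniform convergence on compact sets of continuity points of the limit, again by comparing with means over small cubes. Finally, $T_n/n$ can be sampled by replacing each entry $k$ of $\ell_n$ by the $k$th smallest of $N$ independent uniform variables on $[0,1]$; see~\cite{Stanley}. Thus $\max|T_n/n-\ell_n/N|\to0$ in probability.
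\end{proof}

From now on we write $u$ for $u_\Omega$. To turn \eqref{eq:exchange} into a pointwise bound, we iterate over the level sets of $h$, as in the method of De~Giorgi and Stampacchia~\cite{Stampacchia}.

\begin{proof}[Proof of Theorem~\ref{th:polycube}]
Here the constants may also depend on $K$. Let $\rho>0$ be less than the distance from $K$ to the walls. Fix a smooth function $\chi$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. For $p\in K$ and small $r$, let
\[
\phi_i(t):=t+3r\,\chi\bigl((t-p_i)/\rho\bigr).
\]
The resulting map $\Phi$ preserves each of the cells into which the walls cut $\R^d$, so it preserves $\Omega$. It is an $\eps$-deformation with $\eps\le Cr$. We apply Proposition~\ref{pr:exchange} with $v=u$ and $\delta:=\sqrt r\log(1/r)$.

Let $J:=u(p+r\one)-u(p-r\one)$. If $p-2r\one\le x\le p-r\one$, then $\Phi(x)\ge p+r\one$, and so $h(x)\ge J-\delta$. Thus $|A_s|\ge r^d$ whenever $0\le s<J-\delta$. For such $s$ and any $\kappa>0$, inequality \eqref{eq:exchange} gives
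\[
\kappa|A_{s+\kappa}|\le\int_{A_s}(h-s)\le\frac{C_1r\log(1/r)}{\delta}\,|A_s|=C_1\sqrt r\,|A_s|.
\]
With $\kappa=2C_1\sqrt r$, each step from $s$ to $s+\kappa$ at least halves $|A_s|$. After $C\log(1/r)$ steps the measure would be less than $r^d$, so $J\le\delta+C\sqrt r\log(1/r)$. This proves the theorem, since $J$ bounds the oscillation of $u$ on the cube between $p-r\one$ and $p+r\one$.
\end{proof}

We will also need to compare different shapes. The half-turn $x\mapsto-x$, combined with $u\mapsto1-u$, preserves the entropy and exchanges ideals with filters.

\begin{lemma}\label{lm:compare}
Let $Q$ be the nonempty intersection of $\Omega$ with an open ideal. Then $u_\Omega\le u_Q$ almost everywhere on $Q$. For an open filter, the opposite inequality holds.
\end{lemma}
\begin{proof}
Replace $u_\Omega$ on $Q$ by $\min\{u_\Omega,u_Q\}$, and replace $u_Q$ by $\max\{u_\Omega,u_Q\}$. Both new functions are increasing, and the sum of the two entropies is unchanged. So both are maximizers, and the first claim follows from uniqueness. The second follows by a half-turn.
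\end{proof}

\section{An ideal is filled at a decreasing rate}\label{sec:concave}
We think of the values of $u$ as times. The following lemma comes from the classical operation of swapping two consecutive entries.

\begin{lemma}\label{lm:concave}
We have $|\{u\le t\}|=t|\Omega|$ for $0\le t\le1$. The function
\[
t\mapsto|\{x\in D\cap\Omega:u(x)\le t\}|
\]
is concave on $[0,1]$ if $D$ is an ideal, and convex if $D$ is a filter.
\end{lemma}
\begin{proof}
Let $D$ be an ideal. Suppose that, in some tableau, the entry $k$ lies outside $nD$ and the entry $k+1$ lies in $nD$. Their positions are then incomparable, so we may swap them. This injection shows that the probability that the entry $k$ lies in $nD$ is weakly decreasing in $k$. Hence the expected number of entries at most $k$ in $nD$ is concave in $k$.

Divide this expectation by $n^d$ and take $k=\lfloor tN\rfloor$. By Theorem~\ref{th:limit}, its limit points lie between $|D\cap\{u<t\}|$ and $|D\cap\{u\le t\}|$. For $D=\R^d$ the limit is $t|\Omega|$, so $u$ is uniformly distributed and its level sets are null. The two bounds therefore agree for every $D$, and concavity passes to the limit. For a filter, we take complements.
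\end{proof}

As a warm-up for the planar case, we apply this to slanted shapes.

\begin{proof}[Proof of Theorem~\ref{th:slanted}]
For $e\in\Gamma$, the set $Q:=\Omega\cap(\Omega-e)=(\Lambda-e)\setminus M$ is the intersection of $\Omega$ with an open ideal. It is also the intersection of $\Omega-e$ with an open filter. By Lemma~\ref{lm:compare}, $u(x)\le u_Q(x)\le u(x+e)$ for almost every $x\in Q$. Since $\Gamma$ is open and $u$ is increasing, it follows that $u(x)\le u(x+e)$ whenever $e\in\Gamma$ and both points lie in $\Omega$.

Choose $R\ge1$ such that $e-\one\in\Gamma$ for all $e\ge0$ with $\max_ie_i\ge R$. Let $\varphi(s):=u(p+s\one)$, and suppose that $p\pm3r\one\in\Omega$. By Lemma~\ref{lm:concave}, the function
\[
m(t):=|\{x\in\Omega:x\le p+3r\one,\ u(x)>t\}|
\]
is convex, and it vanishes at $t=\varphi(3r)$. The cube between $p+r\one$ and $p+3r\one$ shows that $m(\varphi(r))\ge(2r)^d$. If $x\le p+3r\one$ and some coordinate of the difference is at least $4Rr$, then $p-r\one-x\in\Gamma$. Hence $m(\varphi(-r))\le(4Rr)^d$. By convexity,
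\[
\frac{\varphi(3r)-\varphi(r)}{\varphi(3r)-\varphi(-r)}\ge\frac{m(\varphi(r))}{m(\varphi(-r))}\ge(2R)^{-d}.
\]
It follows that
\[
\varphi(r)-\varphi(-r)\le\bigl(1-(2R)^{-d}\bigr)\bigl(\varphi(3r)-\varphi(-3r)\bigr),
\]
and iterating this gives H\"older continuity.
\end{proof}

\section{Skew shapes in the plane}\label{sec:plane}
Now let $d=2$. We will show that a lasting flat piece of a level curve must come from a side of the boundary, and then that every discontinuity lies on such a piece.

For $y\in Y$, the part of the row at height $y$ that is filled at time $t$ ends at
\[
\nu(y,t):=\mu(y)+|\{x:(x,y)\in\Omega,\ u(x,y)\le t\}|.
\]
This function is weakly decreasing in $y$, and it is increasing and right-continuous in $t$. Fix $c\in Y$ and put
\[
a(t):=\nu(c-,t),\qquad b(t):=\nu(c+,t).
\]
Then $b\le a$, and $[b(t),a(t)]\times\{c\}$ is the flat piece of the level curve at height $c$. The function $a$ is right-continuous, being an infimum of increasing right-continuous functions. Since level sets are null, the half-turn replaces $a(t)$ and $b(t)$ by $-b(1-t)$ and $-a(1-t)$. So $b$ is left-continuous. We also have
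\[
a(0)=\mu(c-),\quad b(0)=\mu(c+),\quad a(1)=\lambda(c-),\quad b(1)=\lambda(c+).
\]

\begin{lemma}\label{lm:rows}
For each $s\in[0,1]$, the function $\min\{b(t),a(s)\}$ is concave for $t\in[s,1]$, and $\max\{a(t),b(s)\}$ is convex for $t\in[0,s]$.
\end{lemma}
\begin{proof}
Consider the ideal $\{x<a(s),\ y<c+\eps\}$. Its points in $\Omega$ below height $c$ all satisfy $u\le s$. By Lemma~\ref{lm:concave}, the integral $\int_c^{c+\eps}\min\{\nu(y,t),a(s)\}\,dy$ is therefore concave for $t\ge s$. Divide by $\eps$ and let $\eps\to0$. The second claim follows by a half-turn.
\end{proof}

Let $\T:=\{t\in(0,1):b(t+)<a(t-)\}$, which is an open set. Suppose that $t\in\T$, that $b(t+)<x<a(t-)$ and that $(x,c)\in\Omega$. Then there are $s<t<s'$ such that $u(x,y)\le s$ for $y$ just below $c$ and $u(x,y)>s'$ for $y$ just above $c$. So $(x,c)$ is a discontinuity.

\begin{lemma}\label{lm:propagate}
If $t\in\T$, $b(t)\le x\le a(t)$ and $p=(x,c)\in\Omega$, then the conclusion of Theorem~\ref{th:skew}(a) holds for $p$.
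\end{lemma}
\begin{proof}
Let $(t_0,t_1)$ be the component of $\T$ that contains $t$. Each of its points lies in the interior of an interval $[s,s']$ with $b(s')<a(s)$. By Lemma~\ref{lm:rows}, $b$ is concave and $a$ is convex on such an interval. So $g:=a-b$ is positive and convex on $(t_0,t_1)$, and $a$ and $b$ are continuous there.

We claim that $g(t_1-)=0$ if $t_1<1$. Otherwise, $a(s)>b(t_1-)$ for some $s<t_1$. The function $\min\{b,a(s)\}$ is concave on $[s,1]$, hence continuous at $t_1$. This gives $b(t_1+)=b(t_1-)<a(s)\le a(t_1-)$, so $t_1\in\T$, which is impossible. In the same way, $g(t_0+)=0$ if $t_0>0$.

A positive convex function cannot tend to zero at both ends of an interval. After a half-turn if necessary, we may thus assume that $t_1=1$ and $g(1-)>0$. Then
\[
\lambda(c+)=b(1-)<a(1-)\le\lambda(c-),
\]
so there is a re-entrant side with tip $(\lambda(c+),c)$. The union of the intervals $(b(s),a(s))$ for $s\in(t_0,1)$ is an open interval whose closure contains both $x$ and $\lambda(c+)$. Hence every point strictly between $p$ and the tip is a discontinuity.
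\end{proof}

An increasing function of two variables can have a discontinuity that lies on no flat piece of a level curve. We now show that Lemma~\ref{lm:concave} rules this out.

\begin{proof}[Proof of Theorem~\ref{th:skew}(a)]
Translate so that $p$ is the origin, and take $c=0$. Let $t_-<t_+$ be the limits of $u$ at the origin from the open south-west and north-east quadrants. For $t\in(t_-,t_+)$ we have $b(t)\le0\le a(t)$. If $b(t)<0$ for some such $t$, then $(t_-,t)\subseteq\T$. If $a(t)>0$, then $(t,t_+)\subseteq\T$. In either case Lemma~\ref{lm:propagate} finishes the proof, and the same applies with the coordinates exchanged. So we assume that $a=b=0$ on $(t_-,t_+)$, and likewise for the column through the origin. We will reach a contradiction.

Put $\delta:=(t_+-t_-)/5$ and $s_j:=t_-+j\delta$, and consider the early and late regions
\[
R':=\{s_1<u\le s_2\},\qquad R:=\{s_3<u\le s_4\}.
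\]
Both lie in the union of the closed north-west and south-east quadrants. For $r>0$, define
\begin{align*}
\alpha(r)&:=|R\cap\{x<0,\ y<r\}|, & \alpha'(r)&:=|R'\cap\{x>-r,\ y>0\}|,\\
\beta(r)&:=|R\cap\{x<r,\ y<0\}|, & \beta'(r)&:=|R'\cap\{x>0,\ y>-r\}|.
\end{align*}
These functions are continuous, and our assumption implies that they are all $o(r)$ as $r\to0$. For instance, $\alpha(r)\le\int_0^r(\nu(y,s_4)-\nu(y,s_3))\,dy$, and the integrand tends to $b(s_4)-b(s_3)=0$.

Let $X,Z,X',Z'>0$ be small. The ideal $\{x<X,\ y<Z\}$ gains area at least $XZ$ between the times $t_+$ and $u(X,Z)$. By Lemma~\ref{lm:concave}, it was filled at least as fast between $s_3$ and $s_4$. Together with the same argument after a half-turn, this gives
\begin{equation}\label{eq:flux}
\alpha(Z)+\beta(X)\ge\frac{\delta XZ}{u(X,Z)-t_+},\qquad
\alpha'(X')+\beta'(Z')\ge\frac{\delta X'Z'}{t_--u(-X',-Z')}.
\end{equation}
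The denominators are at most $1$. Letting $X\to0$ with $Z$ fixed, and using $\beta(X)=o(X)$, we see that $\alpha(Z)>0$ for every $Z>0$. The other three functions are positive for the same reason. Thus, for small $v>0$, we can choose the four lengths so that
\[
\alpha(Z)=\beta(X)=\alpha'(X')=\beta'(Z')=v,
\]
and they tend to zero with $v$. The denominators in \eqref{eq:flux} then tend to zero, so
\begin{equation}\label{eq:small}
XZ=o(v)\qquad\text{and}\qquad X'Z'=o(v).
\end{equation}

On the other hand, consider the rectangle $[-X',0]\times[0,Z]$. Let $s$ be the point of $[s_2,s_3]$ closest to $u(-X',Z)$. The points of the filter $\{x>-X',\ y>0\}$ with $s_2<u<s$ lie in this rectangle. Since $\alpha'(X')=v$, convexity shows that they have area at least $v(s-s_2)/\delta$. The points of the ideal $\{x<0,\ y<Z\}$ with $s<u<s_3$ also lie in the rectangle. Since $\alpha(Z)=v$, concavity shows that they have area at least $v(s_3-s)/\delta$. Hence $X'Z\ge v$. By symmetry $XZ'\ge v$, and the product of these two inequalities contradicts \eqref{eq:small}.
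\end{proof}

\section{Straight shapes}\label{sec:straight}
Let $\Omega$ be a straight shape with profile $\omega$, and put $\theta:=(1-\omega')/2$. Let $\omega_t$ be the profile of $\{u\le t\}$. It depends continuously on $t$ in the uniform norm, by Lemma~\ref{lm:concave}. A point $(x,y)\in\Omega$ is a discontinuity of $u$ exactly when $\omega_t(x-y)=x+y$ for all $t$ in some nondegenerate interval.

We use three known results. First, by Kerov~\cite{Kerov}, the function
\begin{equation}\label{eq:F}
F(z):=z\exp\int\frac{\omega'(s)-\sgn s}{2(z-s)}\,ds\qquad(\im z>0)
\end{equation}
is the reciprocal of the Cauchy transform of a probability measure, the \emph{transition measure} of $\omega$. It can be written as
\[
F(z)=z-\int\frac{d\tau(s)}{z-s},
\]
where $\tau$ is a compactly supported positive measure of mass $|\Omega|$. By \eqref{eq:F}, the boundary values of $F$ have argument $\pi\theta$ almost everywhere, and
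\begin{equation}\label{eq:logder}
\frac{F'(z)}{F(z)}=\int\frac{\theta(s)}{(s-z)^2}\,ds.
\end{equation}
Thus $\omega'=1$ on an open interval if and only if $F$ extends analytically across it with positive values.

Second, by Biane~\cite{Biane98} (see also \cite[Prop.~10.1]{MS}), the $k$th free cumulant of the transition measure of $\omega_t$ is $t^{k-1}$ times that of $\omega$. Let $F_t$ be the function \eqref{eq:F} associated with $\omega_t$, and put
\[
\Psi_t(\zeta):=\zeta-(1-t)F(\zeta)=t\zeta+(1-t)\int\frac{d\tau(s)}{\zeta-s}.
\]
By the definition of free cumulants, Biane's result says that $F_t(\Psi_t(\zeta))=tF(\zeta)$ near infinity.

Third, $\Psi_t/t$ is the map that describes free convolution of $\tau$ with a semicircle law. By \cite{Biane97}, for $0<t<1$ the map $\Psi_t$ is a homeomorphism from
\[
H_t:=\Bigl\{\zeta:\im\zeta\ge0,\ \int\frac{d\tau(s)}{|\zeta-s|^2}\le\frac t{1-t}\Bigr\}
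\]
onto the closed upper half-plane, and it is conformal in the interior. Let $\zeta_t$ be its inverse, so that $F_t=tF\circ\zeta_t$. For real $\xi$ we put $F'(\xi):=1+\int(\xi-s)^{-2}\,d\tau(s)$. Then $\xi\in H_t$ if and only if $(1-t)F'(\xi)\le1$.

For shapes with finitely many corners, the formula in the next lemma was obtained in \cite{BBFM} by a different method.

\begin{lemma}\label{lm:speed}
The map $(s,t)\mapsto\zeta_t(s)$ is continuous on $\R\times(0,1)$, and
\[
\frac{\partial}{\partial t}\omega_t(s)=\frac{2\im\zeta_t(s)}{\pi(1-t)}.
\]
\end{lemma}
\begin{proof}
Let $(z_k,t_k)\to(z,t)$, with $\im z_k\ge0$. By the Cauchy--Schwarz inequality, the Cauchy transform of $\tau$ is bounded and Lipschitz on $H_t$, locally uniformly in $t$. So the points $\zeta_{t_k}(z_k)$ are bounded. Any limit point $\zeta$ lies in $H_t$ by Fatou's lemma, and it satisfies $\Psi_t(\zeta)=z$. This proves continuity on the whole closed half-plane.

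Differentiating $\Psi_t(\zeta_t(z))=z$ gives $\partial_t\zeta_t=-F(\zeta_t)\,\partial_z\zeta_t$, and hence
\[
\partial_t\log F_t(z)=\partial_z\bigl(z/t-F(\zeta_t(z))\bigr).
\]
The expression in parentheses vanishes at infinity. By \eqref{eq:F}, $\log(F_t(z)/z)$ is the $z$-derivative of the Cauchy transform of $(\omega_t(s)-|s|)/2$. So the $t$-derivative of this Cauchy transform is $z/t-F(\zeta_t(z))$. Integrate in $t$ and apply Stieltjes inversion. The formula follows because $\im F(\zeta_t(s))=\im\zeta_t(s)/(1-t)$ for real $s$.
\end{proof}

Next we follow a flat side backwards in time.

\begin{lemma}\label{lm:flat}
Suppose that $\omega'=1$ on an open interval $I$, so that the boundary runs along a line $y=c$ there. If $\xi\in I$ and $(1-t)F'(\xi)\le1$, then the level curve at time $t$ contains the point $(x,c)$ with $x-c=\Psi_t(\xi)$.
\end{lemma}
\begin{proof}
The level curve meets the diagonal $x-y=s$ at the height $y_t(s):=(\omega_t(s)-s)/2$. Consider the pairs $(\Psi_t(\xi),t)$ with $\xi\in I$ and $(1-t)F'(\xi)<1$. They form an open set, since $\Psi_t'(\xi)>0$. On this set $\zeta_t$ is real, so $\partial_ty_t=0$ by Lemma~\ref{lm:speed}. Also $F_t=tF(\xi)>0$ there, so $\omega_t'=1$ and $\partial_sy_t=0$.

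Hence $y_t(\Psi_t(\xi))$ does not depend on $t\in(1-1/F'(\xi),1)$. Letting $t\to1$ shows that it equals $c$. The case $(1-t)F'(\xi)=1$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:straight}]
Consider a horizontal re-entrant side with tip $q$, corresponding to the interval $I=(s_q,s')$. By \eqref{eq:logder}, for $\xi\in I$,
\[
\frac{F'(\xi)}{F(\xi)}-\frac1{\xi-s_q}
=\int_{s'}^\infty\frac{\theta(s)}{(s-\xi)^2}\,ds-\int_{-\infty}^{s_q}\frac{1-\theta(s)}{(s-\xi)^2}\,ds.
\]
The right-hand side is increasing in $\xi$, and it tends to $I_+(q)-I_-(q)$ as $\xi\to s_q$. Therefore,
\begin{equation}\label{eq:newton}
I_-(q)>I_+(q)\quad\Longleftrightarrow\quad\xi-\frac{F(\xi)}{F'(\xi)}<s_q\ \text{ for some }\xi\in I.
\end{equation}

Suppose that these conditions hold, and choose $t$ with $1-t$ slightly less than $1/F'(\xi)$. Then $\Psi_t(\xi)<s_q$. By Lemma~\ref{lm:flat}, a fixed horizontal segment to the left of $q$ belongs to the level curves for all times near $t$. Its interior points lie in $\Omega$ and are discontinuities. Exchanging the coordinates exchanges $I_-$ and $I_+$, so the condition in the theorem is necessary.

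Conversely, suppose that $p\in\Omega$ is a discontinuity, lying on the diagonal $x-y=s$. By Lemma~\ref{lm:speed}, $\xi(t):=\zeta_t(s)$ is real and continuous on an open interval of times during which the level curve passes through $p$.

If $\xi(t)$ is constant, the equation $s=\xi-(1-t)F(\xi)$ gives $F(\xi)=0$ and $\xi=s$. Then $\zeta_t(s)=s$ for all later $t$ as well. The level curve stays at $p$ until time $1$, which is impossible since $p\notin\partial\Omega$.

So $\xi(t)$ covers an open interval. At each point of this interval $F'$ is finite, so $\tau$ has derivative zero there. Hence the interval has $\tau$-measure zero, and $F$ is analytic and strictly increasing on it. Choose $t$ such that $\xi=\xi(t)$ lies in the interval and $F(\xi)\ne0$. Exchanging the coordinates if necessary, we may assume that $F(\xi)>0$. Then $\xi$ lies in a maximal open interval $I$ on which $\omega'=1$. By Lemma~\ref{lm:flat}, the line through the corresponding side contains $p$. So this side is re-entrant, and its tip $q$ satisfies
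\[
s_q>s=\xi-(1-t)F(\xi)\ge\xi-F(\xi)/F'(\xi).
\]
By \eqref{eq:newton}, $I_-(q)>I_+(q)$.
\end{proof}

To return to skew shapes, we need one more fact, concerning the first row of a straight shape.

\begin{lemma}\label{lm:firstrow}
Suppose that the profile of a straight shape meets the $x$-axis at $L>0$ and lies above it just to the left of $L$. There is a function $m(t)\ge0$ such that $\{u\le t\}\subseteq\{x\le m(t)\}$ and $m(t)\to0$ as $t\to0$. Moreover, if $\int_{-\infty}^L\frac{1-\theta(s)}{L-s}\,ds=\infty$, then $m(t)<L$ for all $t<1$.
\end{lemma}
\begin{proof}
Let $m(t):=\inf_{\xi>L}\Psi_t(\xi)$. On $(L,\infty)$, the derivative $\Psi_t'=1-(1-t)F'$ increases to $t$. So the infimum may be taken over those $\xi$ with $(1-t)F'(\xi)\le1$. For them, the level curve contains $(\Psi_t(\xi),0)$ by Lemma~\ref{lm:flat}, and the inclusion follows. Taking $\xi=t^{-1/2}$ shows that $m(t)\to0$.

Finally, \eqref{eq:F} gives
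\[
\log\frac{F(\xi)}{\xi-L}=\int_{-\infty}^L\frac{1-\theta(s)}{\xi-s}\,ds\qquad(\xi>L).
\]
If this tends to infinity as $\xi\to L$, then $\Psi_t(\xi)<L$ for $\xi$ near $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:skew}(b)]
By symmetry, we may assume that the side is $[\lambda(c+),\lambda(c-)]\times\{c\}$. We use the notation of Section~\ref{sec:plane}.

Choose $(x_0,c)\in\Omega$. The set $\Omega\cap\{x>x_0,\ y>c\}$ is a translate of a straight shape whose first row ends at the tip. Along its boundary we have $(1-\theta)\,ds=dx$, so the obliqueness of the side is precisely the divergence condition in Lemma~\ref{lm:firstrow}. Combining that lemma with Lemma~\ref{lm:compare}, we obtain $b(t)<\lambda(c+)$ for all $t<1$.

Next, choose $x_1$ with $\lambda(c+)<x_1<\lambda(c-)$. After a half-turn, $\Omega\cap\{x<x_1,\ y<c\}$ is a translate of a straight shape. The same two lemmas show that $a(1-)\ge x_1$.

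Thus every $t$ close to $1$ belongs to $\T$ and satisfies $b(t+)<\lambda(c+)<a(t-)$. The points of the row just to the left of the tip are therefore discontinuities.
\end{proof}

\section{Open problems}\label{sec:open}
For a planar skew shape, Theorem~\ref{th:skew} does not decide whether a re-entrant side that ends in a right angle produces a discontinuity. Theorem~\ref{th:straight} shows that the answer depends on the whole shape, and it would be interesting to find the analogues of $I_-$ and $I_+$ for skew shapes.

For $d\ge3$, we have treated polycubes and slanted shapes. A general shape may have both flat and slanted boundary pieces, as the simplex does, and it may have cylindrical pieces parallel to a coordinate axis. Theorems~\ref{th:polycube} and~\ref{th:skew} suggest the following common extension.

\begin{quest}
Let $\Omega\subset\R^d$ be a shape whose limit surface is discontinuous at $p$. Must there be an affine subspace through $p$, spanned by one or more coordinate directions, whose intersection with $\partial\Omega$ has nonempty interior in that subspace?
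\end{quest}

\end{document}
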